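\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\T{{\mathbb T}}
\def\D{{\mathbb D}}
\def\sys{{\mathcal S}}
\def\uu{{\mathfrak u}}
\def\one{{\mathbf 1}}
\def\epsilon{\varepsilon}
\def\kappa{\varkappa}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\spann{\mathop{\rm span}\nolimits}

\title{A linear closing lemma and the existence of\\ frequently hypercyclic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An operator $T$ on a Banach space is recurrent if every non-empty
open set $U$ meets $T^n(U)$ for some $n\geq1$. We prove that on an
arbitrary separable complex Banach space, every recurrent operator
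whose essential spectrum contains the unit circle becomes chaotic and
frequently hypercyclic after a perturbation of arbitrarily small
nuclear norm. We apply this to the problem of describing the spaces
that support such operators. Shkarin showed that frequently
hypercyclic operators have perfect spectrum. We show that every space
carrying a hypercyclic operator whose spectrum is a perfect subset of
the circle carries a chaotic and frequently hypercyclic one. In
particular, a space supports a frequently hypercyclic operator with
spectrum in the circle if and only if it supports a chaotic operator
with spectrum in the circle.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a separable infinite dimensional complex Banach
space, $X^*$ is its dual and $L(X)$ is the algebra of bounded
operators on $X$. We write $\D$ for the open unit disc, $\T$ for the
unit circle and $\N$ for the positive integers. Arcs of $\T$ have
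positive length. The spectrum of $T\in L(X)$ is $\sigma(T)$, and the
essential spectrum $\sigma_e(T)$ is the set of $z\in\C$ for which
$T-z$ is not Fredholm. The symbol $x\otimes f$ denotes the operator
$u\mapsto f(u)x$, and $\nu(K)$ is the nuclear norm of $K$.

\medskip

\noindent{\bf Definition 1.} \ An operator $T\in L(X)$ is {\it
recurrent} if for each non-empty open $U\subseteq X$ there is
$n\in\N$ with $T^n(U)\cap U\neq\varnothing$. It is {\it hypercyclic}
if it has a dense orbit, and {\it chaotic} if in addition its
periodic points are dense. It is {\it frequently hypercyclic}
(respectively, {\it $\uu$-frequently hypercyclic}) if one of its
orbits visits each non-empty open set along a set of times of
positive lower (respectively, upper) density.

\medskip

Frequent hypercyclicity was introduced by Bayart and Grivaux
\cite{bg1} and its upper density version by Shkarin \cite{sh}; see
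\cite{gep,cmp} for background. Each property in Definition~1 implies
recurrence. Neither of chaos and frequent hypercyclicity implies the
other \cite{bg2,menet}.

By the theorem of Ansari \cite{ansari} and Bernal-Gonz\'alez
\cite{bernal}, every $X$ supports a hypercyclic operator. The
stronger properties behave differently. Bonet,
Mart\'{\i}nez-Gim\'enez and Peris \cite{bmp} found spaces without
chaotic operators, and Shkarin \cite{sh} found spaces without
$\uu$-frequently hypercyclic ones. The obstruction is the same in
both cases: such operators have no isolated spectral points, whereas
on some spaces all operators have countable spectrum. In the positive
direction, de la Rosa, Frerick, Grivaux and Peris \cite{dfgp}
constructed a chaotic and frequently hypercyclic operator on each $X$
with an unconditional Schauder decomposition. They posed the general
problem.

\medskip

\noindent{\bf Question 1.} \ Which separable complex Banach spaces
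support a frequently hypercyclic operator, and which support a
chaotic one?

\medskip

An arbitrary space offers no coordinates in which to write down an
operator. We therefore start from an operator that the space is known
to have and perturb it. Our main result is a linear counterpart of
Pugh's closing lemma \cite{pugh}: a small perturbation turns
recurrence into periodicity.

\begin{theorem}\label{main} Let $T\in L(X)$ be recurrent and let
$\T\subseteq\sigma_e(T)$. Then for every $\epsilon>0$ there is a
nuclear operator $K$ with $\nu(K)<\epsilon$ such that $T+K$ is chaotic
and frequently hypercyclic.
\end{theorem}

Nothing is assumed about the geometry of $X$, the growth of the
powers of $T$ or the existence of eigenvectors. For example, the
theorem applies to every hypercyclic weighted shift on $\ell_p$ or
$c_0$ without unimodular eigenvalues. Neither hypothesis can be
omitted. A hypercyclic operator of the form identity plus compact has
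countable spectrum after any compact perturbation. The forward shift
on $\ell_2$ has essential spectrum $\T$, but none of its compact
perturbations has dense range.

On Hilbert space, hypercyclic compact perturbations were studied by
Herrero \cite{herrero} and by Herrero and Wang \cite{hw}, with the
help of the approximation theory of Hilbert space operators. There
are two obstacles to such arguments in general spaces. First, on
Pisier's space \cite{pisier} every norm limit of finite rank
operators is nuclear, so we have to work with the nuclear norm.
Second, a perturbation may create isolated eigenvalues, which are
incompatible with hypercyclicity, and isolated eigenvalues cannot
always be removed by a compact perturbation \cite{ac}. To our
knowledge, the nuclear estimate in Theorem~\ref{main} is new even for
Hilbert space.

The method of proof yields three sufficient conditions for the
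existence of frequently hypercyclic operators.

\begin{theorem}\label{spaces} Suppose that there is $T\in L(X)$ with
one of the following properties:
\begin{itemize}
\item[\rm(i)] $T$ is recurrent and $\sigma_e(T)$ contains an arc of
$\T$;
\item[\rm(ii)] $T$ is recurrent, $\sigma_e(T)$ has an interior point
and $\D\not\subseteq\sigma(T)$;
\item[\rm(iii)] $\sigma(T)$ has uncountably many components.
\end{itemize}
Then $X$ supports a chaotic and frequently hypercyclic operator.
\end{theorem}

Cases (i) and (ii) are the main ones, since they require no
decomposition of $X$. Case (iii) contains the theorem of \cite{dfgp}:
an unconditional Schauder decomposition provides a diagonal operator
whose spectrum is a Cantor set.

The operators of \cite{ansari,bernal,dfgp} all have spectrum in
$\T$. Within this class we answer Question~1. The obstruction of
\cite{bmp,sh} is the only one, and the two halves of the question
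have the same answer.

\begin{theorem}\label{equiv} The following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $X$ supports a recurrent operator whose spectrum is an
uncountable subset of $\T$;
\item[\rm(b)] $X$ supports a hypercyclic operator whose spectrum lies
in $\T$ and has no isolated points;
\item[\rm(c)] $X$ supports a $\uu$-frequently hypercyclic operator
with spectrum in $\T$;
\item[\rm(d)] $X$ supports a frequently hypercyclic operator with
spectrum in $\T$;
\item[\rm(e)] $X$ supports a chaotic operator with spectrum in $\T$.
\end{itemize}
\end{theorem}

We do not settle Question~1 for unrestricted spectra. The cases that
remain are described in Section~\ref{rem}.

\section{Proof of Theorem~\ref{main}}

Let $\sigma_+(T)$ be the set of $z\in\C$ for which $T-z$ is not upper
semi-Fredholm. Equivalently, $T-z$ is not bounded below on any closed
subspace of finite codimension. For this and the other standard facts
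on semi-Fredholm operators used below, see \cite{muller}.

\medskip

\noindent{\bf Definition 2.} \ For a finite family $(y_j)_{j\in I}$
in $X$, put
$$
\kappa((y_j))=\inf\sum_k\|r_k\|^{1/2}.
$$
The infimum is over all representations $y_j=\sum_kp_k(j)r_k$, $j\in
I$, by finite sums, where $r_k\in X$ and each $p_k$ is a probability
vector on $I$. We say that $T\in L(X)$ {\it splits over} a set
$\Gamma\subseteq\C$ if for all $x\in X$ and $\eta>0$ there are finite
families $z_j\in\Gamma$ and $e_j\in X$ such that
\begin{equation}\label{split}
\sum_je_j=x\quad\text{and}\quad\kappa\bigl(((T-z_j)e_j)\bigr)<\eta.
\end{equation}

Most of this section is taken up by the following more general
result.

\begin{theorem}\label{main1} Let $T\in L(X)$ and let
$\Gamma\subseteq\sigma_+(T)$ be a non-empty countable set without
isolated points. If $T$ splits over $\overline\Gamma$, then for every
$\epsilon>0$ there are a nuclear operator $K$ with $\nu(K)<\epsilon$
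and non-zero vectors $u_z$, $z\in\Gamma$, with dense linear span,
such that $(T+K)u_z=zu_z$.
\end{theorem}

\subsection{Approximate eigenvectors}

It is immediate from the definition that $\kappa$ is subadditive and
that
\begin{equation}\label{k1}
\Bigl\|\sum_jy_j\Bigr\|^{1/2}\leq\kappa((y_j))\leq\sum_j\|y_j\|^{1/2}.
\end{equation}
Moreover, if $S\in L(X)$ and $c_j$ are scalars with $|c_j|\leq c$,
then
\begin{equation}\label{k2}
\kappa((c_jSy_j))\leq4(c\|S\|)^{1/2}\kappa((y_j)).
\end{equation}
To see this, write $c_j=\sum_{l=0}^3i^lc_{j,l}$ with $0\leq
c_{j,l}\leq c$. Each vector $(c_{j,l}p_k(j))_j$ is a probability
vector multiplied by a number in $[0,c]$, so each $r_k$ is replaced
by four vectors of norm at most $c\|S\|\|r_k\|$.

By subadditivity and (\ref{k1}), the value of $\kappa$ in
(\ref{split}) depends continuously on the $z_j$. Consequently, under
the hypotheses of Theorem~\ref{main1}, the points $z_j$ in
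(\ref{split}) may be chosen in $\Gamma$, pairwise distinct, and
outside any prescribed finite set.

\begin{lemma}\label{rec} If $T$ is recurrent, then $T$ splits over
$\T$ and $\sigma_+(T)=\sigma_e(T)$.
\end{lemma}

\begin{proof} Given $x\in X$ and $\delta>0$, there are $y\in X$ and
$n\in\N$ with
\begin{equation}\label{ret}
\|y-x\|<\delta\quad\text{and}\quad\|T^ny-y\|<\delta.
\end{equation}
Let $z_1,\dots,z_n$ be the $n$-th roots of unity and put
$e_j=\frac1n\sum_{k=0}^{n-1}z_j^{-k}T^ky$. Then
$$
\sum_je_j=y\quad\text{and}\quad(T-z_j)e_j=\frac{z_j}n(T^ny-y).
$$
By (\ref{k2}), the last family has $\kappa\leq4\delta^{1/2}$. Adding
$x-y$ to $e_1$ makes the sum equal to $x$ and increases $\kappa$ by
at most $((1+\|T\|)\delta)^{1/2}$. Thus $T$ splits over $\T$.

Next, $T-w$ has dense range whenever $|w|\neq1$. Otherwise there are
$g\in X^*$ and $x\in X$ with $T^*g=wg$ and $g(x)=1$, and (\ref{ret})
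gives $\inf_{n\in\N}|w^n-1|=0$, which is false. If $T-z$ is upper
semi-Fredholm, it has the same index as $T-w$ for all $w$ near $z$.
Taking $|w|\neq1$ shows that this index is non-negative. Hence $T-z$
is Fredholm.
\end{proof}

The next lemma combines Mazur's selection of basic sequences with
Zenger's lemma \cite{zenger}, whose short proof we include. The idea
of applying Zenger's lemma to approximate eigenvectors comes from the
work of Ambrozie and M\"uller \cite{am} on invariant subspaces.

\begin{lemma}\label{mark} Let $p$ be a probability vector on a finite
set $I\subseteq\sigma_+(T)$. Let $E\subseteq X$ be a finite
dimensional subspace, $Y\subseteq X$ a closed subspace of finite
codimension and $t,\eta>0$. Then there are $w_z\in Y$, $z\in I$, and
$f\in X^*$ vanishing on $E$ such that
$$
f(w_z)=p(z),\qquad\|(T-z)w_z\|\leq\eta,\qquad
\Bigl\|\sum_{z\in I}w_z\Bigr\|\leq t,\qquad\|f\|\leq3/t.
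$$
\end{lemma}

\begin{proof} By scaling we may assume that $t=1$. Put $w_z=0$ when
$p(z)=0$, and let $z_1,\dots,z_n$ be the remaining points of $I$.

For each finite dimensional subspace $F$ there is a closed subspace
$Y_F$ of finite codimension such that $\|u\|\leq2\|u+y\|$ for $u\in
F$ and $y\in Y_F$. Indeed, take the common kernel of finitely many
functionals of norm one which norm $F$ up to a factor $2$. Choose
successively unit vectors
$$
u_j\in Y\cap Y_E\cap\bigcap_{l<j}Y_{F_l},\quad\text{where }
F_l=\spann\{u_1,\dots,u_l\},
$$
with $\|(T-z_j)u_j\|\leq\eta/4$. Every initial partial sum of $\sum
a_ju_j$ has norm at most $2\|\sum a_ju_j\|$. Hence the $u_j$ are
linearly independent, and $|a_j|\leq4$ on the compact convex set
$Q=\{a\in\C^n:\|\sum a_ju_j\|\leq1\}$.

Let $a$ maximize $\prod_j|a_j|^{p(z_j)}$ on $Q$; then all $a_j\neq0$.
Put $w_{z_j}=a_ju_j$ and define $f$ on $F_n$ by $f(u_j)=p(z_j)/a_j$.
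For $b\in Q$, the derivative of
$\sum_jp(z_j)\log|a_j+s(b_j-a_j)|$ at $s=0$ is non-positive. That is,
${\rm Re}\,f(\sum b_ju_j)\leq1$, so $\|f\|\leq1$ on $F_n$. Since
$F_n\subseteq Y_E$, we have $\|y\|\leq3\|u+y\|$ for $u\in E$ and
$y\in F_n$. Extend $f$ to $E\oplus F_n$ by setting $f=0$ on $E$, and
then to $X$ by the Hahn--Banach theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}

Fix $T$ and $\Gamma$ as in the theorem. Lemma~\ref{mark} readily
converts one decomposition (\ref{split}) into exact eigenvectors of a
small perturbation of $T$. The difficulty is to repeat this, because
we do not know that the perturbed operator splits. We get around it
by keeping the range of the perturbation inside the span of the
vectors being corrected. Modulo that span the operator is still $T$,
and only decompositions for $T$ itself are ever needed.

For a finite set $I$, let $\delta_z$, $z\in I$, be the standard basis
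of $\C^I$, and put $\one_B=\sum_{z\in B}\delta_z$ for $B\subseteq I$.

\medskip

\noindent{\bf Definition 3.} \ A {\it system} $\sys$ consists of a
finite set $I\subseteq\Gamma$, a partition of $I$ into {\it blocks},
vectors $e_z\in X$ for $z\in I$, and two functionals $g_B,h_B\in X^*$
for each block $B$. Its {\it defect} is
$$
d(\sys)=\sum_B\kappa_B(1+\|g_B\|+\|h_B\|),\quad\text{where }
\kappa_B=\kappa\bigl(((T-z)e_z)_{z\in B}\bigr).
$$
We associate with $\sys$ the maps $J:\C^I\to X$, $N:\C^I\to\C^I$ and
$A:X\to\C^I$ given by
\begin{equation}\label{jna}
J\delta_z=e_z,\qquad N\delta_z=z\delta_z,\qquad
A=\sum_B\bigl(\one_B\otimes g_B+(N\one_B)\otimes h_B\bigr),
\end{equation}
and we put $K=JA$ and $M=N+AJ$.

\medskip

Observe that $(T+K)J-JM=TJ-JN$. By (\ref{k1}), it follows that
\begin{equation}\label{err}
\|((T+K)J-JM)\one_U\|\leq d(\sys)^2\quad\text{if $U$ is a union of
blocks.}
\end{equation}
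Objects associated with a system $\sys'$ carry a prime.

\begin{lemma}\label{step} Let $\sys$ be a system with
$d(\sys)<\epsilon$. Let $x\in X$, $z_0\in\Gamma$, $\epsilon'>0$, and
let $Y\subseteq X$ be a closed subspace of finite codimension. Then
there are a system $\sys'$ and bounded linear maps
$\iota:\C^I\to\C^{I'}$, $W:\C^I\to Y$ and $G:X\to\C^I$ such that
\begin{itemize}
\item[\rm(1)] $d(\sys')<\epsilon'$, $I\cup\{z_0\}\subseteq I'$, and
$x=J'\one_B$ for some block $B$ of $\sys'$;
\item[\rm(2)] $\iota$ is injective and maps the indicator of any
subset of $I$ to the indicator of a union of blocks of $\sys'$;
\item[\rm(3)] $J'\iota=J+W$, the map $G(J+W)$ is the identity, and
$\sum_B\|W\one_B\|<\epsilon$, the sum being over the blocks of
$\sys$;
\item[\rm(4)] $M'\iota=\iota M$ and
$\det(\lambda-M')=\det(\lambda-M)\prod_{v\in I'\setminus
I}(\lambda-v)$;
\item[\rm(5)] $\nu(K'-K)\leq(4+\|T\|)\epsilon$.
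\end{itemize}
\end{lemma}

\begin{proof} For each block $B$ of $\sys$, choose a representation
$$
(T-z)e_z=\sum_{k\in R_B}p_k(z)r_k,\qquad z\in B,
$$
as in Definition~2, numbers $t_k>\|r_k\|^{1/2}$ for $k\in R_B$ and
numbers $t_z>0$ for $z\in B$. We take the index sets $R_B$ disjoint
from each other and from $I$. Since $d(\sys)<\epsilon$, the choices
can be made so that
\begin{equation}\label{tau}
\sum_B\tau_B(1+\|g_B\|+\|h_B\|)<\epsilon,\quad\text{where }
\tau_B=\sum_{l\in B\cup R_B}t_l.
\end{equation}
Put $R=\bigcup_BR_B$ and $\Lambda=I\cup R$. Extend each $p_k$ by zero
to $I$, and for $z\in I$ let $p_z$ be the point mass at $z$. Thus for
$l\in B\cup R_B$, the probability vector $p_l$ is supported in $B$.
All these data are now fixed. The rest of the construction depends on
a small $\eta>0$, which is required to satisfy $\eta\leq t_l$ and
$|I|\eta^2\leq t_l$ for all $l\in\Lambda$.

We first decompose the vectors $e_z$, $r_k$ and $x$. Since $T$
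splits, there are pairwise disjoint non-empty finite subsets $V_l$
($l\in\Lambda$) and $V_*$ of $\Gamma\setminus I$, with union $V$, and
vectors $e_v$, $v\in V$, such that
\begin{equation}\label{dec}
\sum_{v\in V_z}e_v=e_z\ \ (z\in I),\qquad
\sum_{v\in V_k}e_v=r_k\ \ (k\in R),\qquad
\sum_{v\in V_*}e_v=x,
\end{equation}
and such that on each of these sets the family $((T-v)e_v)$ has
$\kappa<\eta$. If $z_0\notin I\cup V$, we adjoin it to $V_*$ and to
$V$, with $e_{z_0}=0$.

Next we apply Lemma~\ref{mark} to $p_l$ and $t_l$ for each
$l\in\Lambda$ in turn. At each application, the finite dimensional
subspace is spanned by the $e_v$, $v\in V$, and the vectors produced
by the earlier applications. The subspace of finite codimension is
the intersection of $Y\cap\ker A$ with the kernels of the functionals
produced earlier. We obtain vectors $w_{l,z}$, with $w_{l,z}=0$ when
$p_l(z)=0$, and functionals $f_l$ with $\|f_l\|\leq3/t_l$. Put
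$W\delta_z=\sum_{l\in\Lambda}w_{l,z}$. Then $W$ has range in $Y$ and
\begin{equation}\label{orth}
AW=0,\qquad f_l(W\delta_z)=p_l(z),\qquad f_l(e_v)=f_l(e_z)=0
\end{equation}
for $l\in\Lambda$, $z\in I$ and $v\in V$; the last equality uses
(\ref{dec}). Taking the errors in Lemma~\ref{mark} small enough, we
also have
\begin{equation}\label{small}
\|W\one_B\|\leq\tau_B,\qquad\|(T-z)W\delta_z\|\leq\eta^2.
\end{equation}

We can now define $\sys'$. Let $I'=I\cup V$. Its blocks are the
singletons of $I$, the sets $V_l$ and the set $V_*$. Put
$e'_z=W\delta_z$ for $z\in I$ and $e'_v=e_v$ for $v\in V$. Then
$\kappa'_B\leq\eta$ for every block $B$ of $\sys'$. Define
$\iota\delta_z=\delta_z+\one_{V_z}$ for $z\in I$, and consider the
following vectors of $\C^{I'}$:
$$
b_k=-\one_{V_k}\ \ (k\in R),\qquad
b_z=(z-N')\one_{V_z}+\sum_{k\in R}p_k(z)\one_{V_k}\ \ (z\in I).
$$
Finally, set
$$
A'=\iota A+\sum_{l\in\Lambda}b_l\otimes f_l.
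$$
The vectors $\iota\delta_z$ and $b_l$ are linear combinations of
$\one_B$ and $N'\one_B$, where $B$ runs over the blocks of $\sys'$,
with coefficients independent of $\eta$. Collecting terms puts $A'$
in the form (\ref{jna}) and so defines $g'_B$ and $h'_B$. Since
$\|f_l\|\leq3/t_l$, their norms are bounded independently of $\eta$.
The number of blocks is also independent of $\eta$. Hence
$d(\sys')<\epsilon'$ if $\eta$ is small enough, and (1) holds.

Property (2) is clear. By (\ref{dec}), $J'\iota=J+W$. If $G=\sum_{z\in
I}\delta_z\otimes f_z$, then (\ref{orth}) shows that $GJ=0$ and that
$GW$ is the identity. Together with (\ref{tau}) and (\ref{small}),
this gives (3).

To prove (4), note that
$\sum_{l\in\Lambda}p_l(z)b_l=(z-N')\one_{V_z}$ for $z\in I$. By
(\ref{orth}),
\begin{align*}
M'\iota\delta_z&=N'\iota\delta_z+A'(J+W)\delta_z\\
&=z\delta_z+N'\one_{V_z}+\iota AJ\delta_z+(z-N')\one_{V_z}
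=\iota(N+AJ)\delta_z.
\end{align*}
Thus $M'\iota=\iota M$. For $v\in V$ we have
$M'\delta_v=v\delta_v+\iota Ae_v$, again by (\ref{orth}). The vectors
$\delta_v$, $v\in V$, form a basis of $\C^{I'}$ modulo $\iota(\C^I)$,
and the formula for the determinant follows.

It remains to estimate
$$
K'-K=J'A'-JA=WA+\sum_{l\in\Lambda}(J'b_l)\otimes f_l.
$$
For $k\in R$ we have $J'b_k=-r_k$. For $z\in I$,
$$
J'b_z=ze_z-\sum_{v\in V_z}ve_v+(T-z)e_z=\sum_{v\in V_z}(T-v)e_v,
$$
which has norm at most $\eta^2$ by (\ref{k1}). In both cases
$\|J'b_l\|\leq t_l^2$. Hence the sum over $\Lambda$ has nuclear norm
at most $3\sum_lt_l\leq3\epsilon$. By (\ref{small}),
$$
\|WN\one_B\|\leq\|TW\one_B\|+|I|\eta^2\leq(1+\|T\|)\tau_B.
$$
Now (\ref{jna}) and (\ref{tau}) give $\nu(WA)\leq(1+\|T\|)\epsilon$,
and (5) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}] Let
$\Gamma=\{z_n:n\in\N\}$ and let $(x_n)_{n\in\N}$ be dense in $X$.
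Choose $\epsilon_n>0$, $n\geq0$, with
$(4+\|T\|)\sum\epsilon_n<\epsilon$. Let $\sys_0$ be the empty system.
Given $\sys_n$ with $d(\sys_n)<\epsilon_n$, apply Lemma~\ref{step}
with the numbers $\epsilon_n$ and $\epsilon_{n+1}$, the vector
$x_{n+1}$, the point $z_{n+1}$ and $Y=\bigcap_{m<n}\ker G_m$ (so $Y=X$
if $n=0$). This yields $\sys_{n+1}$ and maps $\iota_n,W_n,G_n$. By
(5), the operators $K_n$ converge in the nuclear norm to an operator
$K$ with $\nu(K)<\epsilon$.

For $n\geq m$ put $\iota_{m,n}=\iota_{n-1}\cdots\iota_m$, with
$\iota_{m,m}$ the identity. By (3),
\begin{equation}\label{inc}
J_{n+1}\iota_{m,n+1}-J_n\iota_{m,n}=W_n\iota_{m,n}.
\end{equation}
If $n>m$ and $z\in I_m$, then by (2), $\iota_{m,n}\delta_z$ is the
indicator of a union of blocks of $\sys_n$. Therefore (3), (4) and
(\ref{err}) give
$$
\|W_n\iota_{m,n}\delta_z\|<\epsilon_n,\qquad
\|(T+K_n)J_n\iota_{m,n}\delta_z-J_n\iota_{m,n}M_m\delta_z\|
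\leq\epsilon_n^2.
$$
Thus the limit $H_m=\lim_nJ_n\iota_{m,n}$ exists and satisfies
$$
(T+K)H_m=H_mM_m,\qquad H_{m+1}\iota_m=H_m.
$$
Since $G_m(J_m+W_m)$ is the identity and $G_mW_n=0$ for $n>m$, the
map $G_mH_m$ is the identity. So $H_m$ is injective.

By (4), the eigenvalues of $M_m$ are the points of $I_m$, and all are
simple. Hence the ranges of the $H_m$ form an increasing sequence of
$(T+K)$-invariant subspaces, and on the $m$-th of them $T+K$ has
simple spectrum $I_m$. As $\bigcup I_m=\Gamma$, there are
eigenvectors $u_z\neq0$, $z\in\Gamma$, such that the range of $H_m$
is $\spann\{u_z:z\in I_m\}$.

Finally, $x_m=J_m\one_B$ for a block $B$ of $\sys_m$. By (2), (3) and
(\ref{inc}), we have $\|H_m\one_B-x_m\|\leq\sum_{n\geq m}\epsilon_n$.
The right-hand side tends to zero, so the span of the $u_z$ is dense.
\end{proof}

\subsection{From eigenvectors to frequent hypercyclicity}

We use the following criterion of Grivaux
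\cite[Theorem~1.4]{grivaux}, proved earlier for Hilbert space in
\cite{bg1}.

\begin{thmA} Let $S\in L(X)$. Suppose that there is a non-atomic
Borel probability measure $\mu$ on $\T$ such that $\bigcup_{z\in
E}\ker(S-z)$ has dense linear span whenever $\mu(E)=1$. Then $S$ is
frequently hypercyclic.
\end{thmA}

\begin{lemma}\label{fhc} Let $z_n$, $n\in\N$, be distinct points of
$\T$ forming a set without isolated points. Suppose that $S\in L(X)$
and $Su_n=z_nu_n$, where the $u_n$ are non-zero and have dense span.
Then for every $\epsilon>0$ there is a nuclear $K$ with
$\nu(K)\leq\epsilon$ such that $S+K$ is frequently hypercyclic and
$\bigcup_n\ker(S+K-z_n)$ has dense span.
\end{lemma}

\begin{proof} Let $F_n=\spann\{u_1,\dots,u_n\}$ and $F_0=\{0\}$. Fix a
sequence of positive integers $j(k)\leq k$ taking every value
infinitely often. We construct integers $1=m_1<m_2<\cdots$ and
operators $K_k$ of rank at most one such that
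$\|K_k\|\leq2^{-k}\epsilon$, $K_k$ vanishes on $F_{m_k}$ and $K_k$ has
range in $F_{m_k}$. These conditions imply $K_k(F_n)\subseteq F_{n-1}$
for all $n$. Hence for every $n$ the operator $S_k=S+\sum_{l<k}K_l$
has an eigenvector in $F_n\setminus F_{n-1}$ with eigenvalue $z_n$.

At the beginning of step $k$, such eigenvectors $v_n$ of $S_k$ have
been selected for $n\leq m_k$; we start with $v_1=u_1$. Put
$F=F_{m_k}$, $v=v_{j(k)}$ and $z=z_{j(k)}$. For $n>m_k$, let $y_n\in
F_n\setminus F_{n-1}$ be a unit vector with $S_ky_n=z_ny_n$, and let
$d_n>0$ be its distance from $F$. Let $n\to\infty$ along a sequence
for which $z_n\to z$.

If $d_n\to0$, a subsequence of the $y_n$ converges to a unit vector
$y\in F$ with $S_ky=zy$. The eigenvalues of $S_k$ on $F$ are simple,
so $v=cy$ for some $c\neq0$. We take $n$ with $\|cy_n-v\|\leq1/k$ and
put $K_k=0$ and $v_n=cy_n$.

Otherwise there is $n$ with $k\|v\||z_n-z|/d_n\leq2^{-k}\epsilon$.
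Choose $f\in X^*$ vanishing on $F$ with $f(y_n)=1$ and $\|f\|=1/d_n$,
and put
$$
K_k=k(z_n-z)\,v\otimes f,\qquad v_n=v+y_n/k.
$$
In either case $S_{k+1}v_n=z_nv_n$ and $\|v_n-v_{j(k)}\|\leq1/k$. Set
$m_{k+1}=n$, and for $m_k<l<n$ select any $v_l\in F_l\setminus
F_{l-1}$ with $S_{k+1}v_l=z_lv_l$. This completes step $k$.

Let $K=\sum_kK_k$. Then $\nu(K)\leq\epsilon$ and $(S+K)v_n=z_nv_n$.
The $v_n$ have dense span, and each of them is a limit of the others.
It is known that these properties imply the hypothesis of Theorem~A
\cite[Section~4]{grivaux}; we recall the argument.

The Polish space $\Omega=\overline{\{v_n:n\in\N\}}\setminus\{0\}$
consists of eigenvectors of $S+K$, and the eigenvalue is a continuous
function $\lambda:\Omega\to\T$. This function is not constant on any
non-empty open set. The usual dyadic construction therefore gives, in
each non-empty open set, a Cantor set on which $\lambda$ is injective.
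Choose such a set $C_k$ in each member of a countable base of
$\Omega$, and a non-atomic probability measure $\mu_k$ on
$\lambda(C_k)$. Put $\mu=\sum2^{-k}\mu_k$. If $\mu(E)=1$, then
$\lambda^{-1}(E)$ meets every $C_k$. It is thus dense in $\Omega$ and
has dense span in $X$. By Theorem~A, $S+K$ is frequently hypercyclic.
\end{proof}

A linear combination of eigenvectors whose eigenvalues are roots of
unity is periodic. Theorem~\ref{main1} and Lemma~\ref{fhc} therefore
give the following.

\begin{corollary}\label{chaos} Let $\Gamma\subseteq\sigma_+(T)$ be a
non-empty set of roots of unity without isolated points, and let $T$
split over $\overline\Gamma$. Then for every $\epsilon>0$ there is a
nuclear $K$ with $\nu(K)<\epsilon$ such that $T+K$ is chaotic and
frequently hypercyclic.
\end{corollary}

To obtain Theorem~\ref{main}, apply Lemma~\ref{rec} and
Corollary~\ref{chaos}, with $\Gamma$ the set of all roots of unity.

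\section{Rational functions and Riesz projections}

To prove Theorems~\ref{spaces} and~\ref{equiv}, we build from a given
operator another one to which Corollary~\ref{chaos} applies.

\subsection{Rational functions}

Call a rational function $\phi$ {\it admissible} for $T$ if it has no
poles in $\sigma(T)\cup\T$ and $|\phi|=1$ on $\T$.

\begin{lemma}\label{rat} If $T$ splits over $\T$ and $\phi$ is
admissible for $T$, then $\phi(T)$ splits over $\T$ and
$\phi(\sigma_+(T))\subseteq\sigma_+(\phi(T))$.
\end{lemma}

\begin{proof} Write $\phi=P/Q$ with coprime polynomials $P$ and $Q$.
There are polynomials $s_0,\dots,s_d$ such that
$P(w)Q(z)-P(z)Q(w)=(w-z)\sum_ls_l(z)w^l$. Hence for
$z\in\sigma(T)\cup\T$,
$$
\phi(T)-\phi(z)=\sum_{l=0}^d\frac{s_l(z)}{Q(z)}\,Q(T)^{-1}T^l(T-z).
$$
If $T-z$ is not bounded below on a subspace, neither is
$\phi(T)-\phi(z)$. This proves the inclusion. The functions $s_l/Q$
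are bounded on $\T$. By (\ref{k2}) and subadditivity, there is $C$
depending only on $T$ and $\phi$ such that
$$
\kappa\bigl(((\phi(T)-\phi(z_j))e_j)\bigr)\leq
C\kappa\bigl(((T-z_j)e_j)\bigr)
$$
for all finite families $z_j\in\T$ and $e_j\in X$. Since
$\phi(z_j)\in\T$, the operator $\phi(T)$ splits over $\T$.
\end{proof}

\begin{lemma}\label{cover} Suppose that either $\sigma_+(T)$ contains
an arc of $\T$, or $\sigma_+(T)$ has an interior point and
$\D\not\subseteq\sigma(T)$. Then $\T\subseteq\phi(\sigma_+(T))$ for
some admissible $\phi$.
\end{lemma}

\begin{proof} It suffices to find an admissible $\psi$ for which
$\psi(\sigma_+(T))$ contains an arc of $\T$, since a high power of
$\psi$ will then do. In the first case take $\psi(z)=z$.

In the second case choose a non-zero $a\in\D\setminus\sigma(T)$ and
put $b(z)=(1-\overline az)/(z-a)$. Let $U\subseteq\sigma_+(T)$ be an
open disc disjoint from $\T\cup\{0,1/\overline a\}$. The function
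$\log|b(z)|/\log|z|$ is continuous and negative on $U$. It is not
constant there. Otherwise an identity $\log|b(z)|=c\log|z|$ would
extend by harmonicity to $\C\setminus\{0,a,1/\overline a\}$, which is
impossible near $a$. So the function takes a value $-m/n$ with
$m,n\in\N$. Then $\psi(z)=z^mb(z)^n$ is admissible and non-constant,
and the open set $\psi(U)$ meets $\T$.
\end{proof}

\subsection{Riesz projections}

The dyadic choice of roots of unity in the next lemma is modelled on
\cite{dfgp}.

\begin{lemma}\label{cantor} Suppose that $\sigma(T)$ has uncountably
many components. Then there are $S\in L(X)$ with
$\sigma(S)\subseteq\T$ and a non-empty set
$\Gamma\subseteq\sigma_+(S)$ of roots of unity without isolated
points such that $S$ splits over $\Gamma$.
\end{lemma}

\begin{proof} The space of components of a compact subset of $\C$ is
compact, metrizable and zero-dimensional. If it is uncountable, it
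has two condensation points, and these can be separated by a clopen
set. Hence there are clopen subsets $C_s$ of $\sigma(T)$, indexed by
finite words $s$ in $\{0,1\}$ and each having uncountably many
components, such that $C_\varnothing=\sigma(T)$ and $C_s$ is the
disjoint union of $C_{s0}$ and $C_{s1}$. Their Riesz projections $P_s$
commute, have infinite rank and satisfy $P_s=P_{s0}+P_{s1}$. Put
$c_n=\max_{|s|\leq n}\|P_s\|$, where $|s|$ is the length of $s$.

Choose roots of unity $z_s$ inductively so that $z_\varnothing=1$,
$z_{s0}=z_s$, $z_{s1}\neq z_s$ and
$$
\sum_{|s|=n}|z_{s1}-z_s|\,\|P_{s1}\|\leq\frac{16^{-n}}{2c_n}.
$$
The set $\Gamma$ of all $z_s$ has no isolated points. The commuting
operators $S_n=\sum_{|s|=n}z_sP_s$ converge to an operator $S$ with
$\|S-S_n\|\leq16^{-n}/c_n$. Since
$\sigma(S)\subseteq\sigma(S_n)+\sigma(S-S_n)$, we have
$\sigma(S)\subseteq\T$.

If $|s|=n$, then $(S-z_s)P_s=(S-S_n)P_s$. So $S-z_s$ has norm at most
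$16^{-n}$ on the infinite dimensional range of $P_s$. Appending zeros
to $s$ does not change $z_s$, and therefore $z_s\in\sigma_+(S)$.
Finally, $x=\sum_{|s|=n}P_sx$ for $x\in X$, and by (\ref{k1}),
$$
\kappa\bigl(((S-z_s)P_sx)_{|s|=n}\bigr)\leq2^n(16^{-n}\|x\|)^{1/2}\to0.
$$
Thus $S$ splits over $\Gamma$.
\end{proof}

\section{Proof of Theorems~\ref{spaces} and~\ref{equiv}}

\begin{proof}[Proof of Theorem~\ref{spaces}] In cases (i) and (ii),
Lemma~\ref{rec} shows that $T$ splits over $\T$ and that
$\sigma_+(T)=\sigma_e(T)$. By Lemmas~\ref{cover} and~\ref{rat}, there
is an admissible $\phi$ such that $S=\phi(T)$ splits over $\T$ and
$\T\subseteq\sigma_+(S)$. In case (iii) take $S$ from
Lemma~\ref{cantor}. In each case Corollary~\ref{chaos} applies to
$S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}] The implication
(d)$\Rightarrow$(c) is trivial. The spectrum of a $\uu$-frequently
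hypercyclic operator has no isolated points; this is what the proof
of \cite[Theorem~1.2]{sh} establishes. The same holds for chaotic
operators, see \cite{bmp} or \cite[Chapter~5]{gep}. So each of (c)
and (e) implies (b). Non-empty perfect sets are uncountable, and
hence (b) implies (a).

Let $T$ be as in (a). If $\sigma(T)$ contains no arc, it is totally
disconnected and has uncountably many components. We then take $S$
from Lemma~\ref{cantor}.

Suppose that $\sigma(T)$ contains an arc. If $T-z$ is upper
semi-Fredholm, the nullity and the deficiency of $T-w$ are constant
for $w$ in a punctured neighbourhood of $z$. Both vanish when
$w\notin\T$, so $z$ is not an accumulation point of $\sigma(T)$.
Therefore the arc lies in $\sigma_+(T)$. By Lemmas~\ref{rec}
and~\ref{rat}, for large $n$ the operator $S=T^n$ splits over $\T$
and satisfies $\sigma_+(S)=\sigma(S)=\T$.

In both cases $\sigma(S)\subseteq\T$, and Corollary~\ref{chaos}
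provides a nuclear $K$ for which $S+K$ is chaotic and frequently
hypercyclic. If $|z|\neq1$, then $S+K-z$ is Fredholm of index zero.
By the proof of Lemma~\ref{rec} it has dense range, so it is
invertible. Thus $\sigma(S+K)\subseteq\T$, which proves (d) and (e).
\end{proof}

\section{Concluding remarks}\label{rem}

{\bf 1.} \ Suppose that $X$ supports a frequently hypercyclic
operator $T$ but no chaotic operator. Our results force $\sigma(T)$
to have at most countably many components and to contain points
outside $\T$. They also force $\sigma_e(T)$ to contain no arc of $\T$
and, unless $\D\subseteq\sigma(T)$, to be nowhere dense. A typical
case that we cannot treat is that of a curve meeting $\T$ in a Cantor
set. The decomposition in Lemma~\ref{rec} uses points from the whole
circle, while Lemma~\ref{mark} is available only at points of
$\sigma_+(T)$.

\smallskip

{\bf Question 2.} \ Does every separable complex Banach space that
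supports a frequently hypercyclic operator support a chaotic one?

\smallskip

\noindent{\bf 2.} \ The proof of Theorem~\ref{main1} needs approximate
eigenvectors in every closed subspace of finite codimension. These do
not exist at Fredholm points, even when the index is positive.

\smallskip

{\bf Question 3.} \ Does Theorem~\ref{main} remain true with
$\sigma(T)$ in place of $\sigma_e(T)$?

\smallskip

\noindent{\bf 3.} \ All the frequently hypercyclic operators
constructed here satisfy the hypothesis of Theorem~A. By a theorem of
Bayart and Matheron \cite{bm}, each of them is therefore weakly mixing
with respect to an invariant Gaussian measure of full support. An
operator with such a measure is frequently hypercyclic by Birkhoff's
ergodic theorem. Hence the conditions of Theorem~\ref{equiv} are also
equivalent to the existence on $X$ of an operator with spectrum in
$\T$ which admits such a measure.

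\end{document}
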